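# A one-paragraph proof of the Hu–Tamo–Shayevitz bound on the Shannon capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Tamo and Shayevitz proved that every submultiplicative upper bound $f$ on the independence number gives, through a linear program, an upper bound $f^*\le f$ on the Shannon capacity. Their proof uses the duality theorem of linear programming and two lemmas about $f^*$. We prove the theorem in full by one short induction from the definition of $f^*$, using neither duality nor the lemmas. We also give a connected graph, checkable by hand, on which the bound beats both the Lovász number and the Haemers bound over every field.

## 1. The theorem

Graphs are finite, simple and nonempty. We write $\alpha(G)$ for the independence number and $G_S$ for the subgraph induced on $S$. In the strong product $G\boxtimes H$, two distinct pairs are adjacent if they are equal or adjacent in each coordinate. Let $G^n$ be the $n$-th strong power, with $G^0=K_1$. The Shannon capacity is

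$$\Theta(G)=\lim_{n\to\infty}\alpha(G^n)^{1/n}=\sup_{n\ge1}\alpha(G^n)^{1/n}.$$

Throughout, $f$ is a real-valued function on graphs such that

$$\alpha(G)\le f(G)\quad\text{and}\quad f(G\boxtimes H)\le f(G)f(H)\qquad\text{for all }G,H. \tag{1}$$

Let $G$ have vertex set $V$. For $w:V\to[0,\infty)$ write $w(S)=\sum_{x\in S}w(x)$. Call $w$ *feasible* if $w(S)\le f(G_S)$ for every nonempty $S\subseteq V$, and put

$$f^*(G)=\max\{w(V): w\text{ is feasible}\}.$$

Since $f\ge1$, a unit weight on one vertex is feasible. Thus $1\le f^*(G)\le f(G)$.

**Theorem 1** (Hu, Tamo and Shayevitz [8, Theorem 4]). *If $f$ satisfies (1), then $\Theta(G)\le f^*(G)$ for every graph $G$.*

## 2. The proof

Put $t=f^*(G)$. We show by induction on $n$ that

$$\alpha(G^n\boxtimes H)\le t^nf(H)\qquad\text{for every graph }H. \tag{2}$$

For $n=0$ this is the hypothesis $\alpha\le f$. Assume (2) for $n$, let $I$ be an independent set in $G^n\boxtimes G\boxtimes H$, and let $w(x)$ count the elements of $I$ with middle coordinate $x$. The elements with middle coordinate in $S$ form an independent set in $G^n\boxtimes G_S\boxtimes H$. Hence, by the induction hypothesis for the graph $G_S\boxtimes H$ and then by (1),

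$$w(S)\ \le\ t^nf(G_S\boxtimes H)\ \le\ t^nf(H)\,f(G_S).$$

So $w/(t^nf(H))$ is feasible, and therefore $|I|=w(V)\le t^{n+1}f(H)$. This completes the induction. Now take $H=K_1$ in (2), take $n$-th roots, and let $n\to\infty$. ∎

Nothing in the remaining sections is needed for Theorem 1.

## 3. Previous work, and what is new

**Known bounds.** The classical functions satisfying (1) are Shannon's fractional independence number $\alpha_f$ [12], the Lovász number $\vartheta$ [10], and Haemers' minimum rank $\operatorname{minrk}_{\mathbb F}$ over a field $\mathbb F$ [5]. For $f=\operatorname{minrk}_{\mathbb F}$, the fractional Haemers bound of Blasiak [3], studied by Bukh and Cox [4], is at least as strong as $f^*$. That bound is specific to matrices and does not give Theorem 1 for general $f$.

**The known proof.** The only earlier proof for general $f$ that I know of is the original one [8], which is also the route summarized by Haviv [7]. It has three steps.

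1. The strong duality theorem identifies $f^*(G)$ with the minimum of $\sum_S q(S)f(G_S)$ over *fractional covers* $q$. These are the functions $q\ge0$ on vertex subsets with $\sum_{S\ni x}q(S)\ge1$ for every vertex $x$.
2. A first lemma shows that $\alpha\le f^*$.
3. A second lemma builds a cover of $G\boxtimes H$ from optimal covers of $G$ and $H$, and deduces that $f^*$ is submultiplicative.

Then $\alpha(G^n)\le f^*(G^n)\le f^*(G)^n$. This argument is not long, but it rests on the existence of a cover of cost exactly $f^*(G)$, which is imported from the duality theorem.

**The simplification.** Section 2 uses none of these three steps. It has no dual program, never evaluates $f^*$ on a graph other than $G$, and invokes no outside theorem. The only weights it uses are counts of elements of an independent set.

**Credit for the ingredients.** Projecting an independent set onto one factor to obtain a feasible weight function is the idea behind the Rosenfeld–Hales inequality [11, 6],

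$$\alpha(G\boxtimes H)\le\alpha_f(G)\,\alpha(H).$$

Acín et al. [1] give an exposition and study other inequalities of the form $\alpha(G\boxtimes H)\le b(G)c(H)$. Treating the coordinates one at a time goes back to Shannon [12]. Alipour, Gohari and Taziki [2] do so with an auxiliary graph in order to bound ratios of capacities.

The direct analogue $\alpha(G\boxtimes H)\le f^*(G)\,\alpha(H)$ would prove Theorem 1 by iteration, but it is false. For $f=\vartheta$ and $G=H=C_5$, the left side is $5$ and the right side is at most $2\sqrt5$. The Rosenfeld–Hales argument works because a clique factor can be discarded without changing $\alpha$, and a general factor $G_S$ cannot be discarded. The new point is the induction hypothesis (2), which lets us absorb $G_S$ into $H$ instead.

**The by-products of the original proof.** The proof in [8] yields two further statements. Both also follow without duality.

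*(a) The covering form.* If $q$ is a fractional cover and $w$ is feasible, then

$$w(V)\le\sum_Sq(S)\,w(S)\le\sum_Sq(S)f(G_S).$$

So Theorem 1 gives $\Theta(G)\le\sum_Sq(S)f(G_S)$ for every fractional cover $q$.

*(b) The function $f^*$ again satisfies (1).* The indicator function of an independent set is feasible, so $\alpha\le f^*$. Now let $G$ and $H$ have vertex sets $V$ and $U$, and let $w$ be feasible for $G\boxtimes H$. By (1), $w(S\times T)\le f(G_S)f(H_T)$. For fixed $T$, the function $x\mapsto w(\{x\}\times T)/f(H_T)$ is therefore feasible for $G$, so $w(V\times T)\le f^*(G)f(H_T)$. This says that $y\mapsto w(V\times\{y\})/f^*(G)$ is feasible for $H$. Hence $w(V\times U)\le f^*(G)f^*(H)$.

## 4. The bound can beat those of Lovász and Haemers

Hu, Tamo and Shayevitz accompany Theorem 1 with graphs on which $\operatorname{minrk}^*_{\mathbb R}$ is smaller than $\vartheta$ and than every minimum rank. Their disconnected examples [8, Example 3] use a rank lower bound from Tims's thesis [13]. Their connected example [8, Example 4], on 28 vertices, uses computer calculations and an appendix. Bukh and Cox [4] give examples for each positive characteristic.

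Adding one vertex and one connecting edge to [8, Example 3] gives a single connected graph that works over all fields. It needs neither Tims's bound nor a computer.

A matrix *fits* $G$ if its diagonal entries are nonzero and its entries at distinct nonadjacent vertices are zero. The least rank of such a matrix over $\mathbb F$ is $\operatorname{minrk}_{\mathbb F}(G)$. We use two standard facts about $\vartheta$.

- $\vartheta(G)$ is the maximum of $\sum_{x,y}M_{xy}/\operatorname{tr}M$ over nonzero positive semidefinite matrices $M$ that vanish on the edges of $G$ [10, Theorem 4]. In particular, $\vartheta(G_S)\le\vartheta(G)$.
- $\vartheta$ is additive over disjoint unions [9, Section 18].

**Proposition 2.** *There is a connected graph $G$ on 33 vertices such that, for every field $\mathbb F$,*

$$\operatorname{minrk}^*_{\mathbb F}(G)\le 9.5,\qquad \operatorname{minrk}_{\mathbb F}(G)\ge10,\qquad \vartheta(G)\ge10.$$

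*Proof.* Give $\mathbb Z^7$, with basis $e_0,\dots,e_6$, the form $\langle x,y\rangle=-x_0y_0+x_1y_1+\dots+x_6y_6$. Let $L$ consist of the 27 vectors

$$e_i,\qquad b_i=2e_0+e_i-(e_1+\dots+e_6),\qquad c_{ij}=e_0-e_i-e_j,$$

where $i,j\in\{1,\dots,6\}$ are distinct. This is the classical model of the 27 lines on a cubic surface. Each $x\in L$ has $\langle x,x\rangle=1$. The product of two distinct members of $L$ is $-1$ for the following pairs, and $0$ for all others:

- $e_i,b_j$ with $i\ne j$;
- $e_i,c_{ij}$ and $b_i,c_{ij}$;
- $c_{ij},c_{kl}$ with $\{i,j\}\cap\{k,l\}=\emptyset$.

Let $A$ be the graph on $L\cup\{e_0\}$ in which distinct vectors are adjacent when their product is nonzero. Then $A_L$ is 10-regular (it is the complement of the Schläfli graph). The graph $A$ is connected, because $e_0$ is adjacent to every $b_i$ and $c_{ij}$, and $e_i$ is adjacent to $c_{ij}$.

Let $G$ be the disjoint union of $A$ and a pentagon, with one extra edge from $b_1$ to a vertex of the pentagon.

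*The bound on $\operatorname{minrk}^*_{\mathbb F}$.* The Gram matrix $(\langle x,y\rangle)$ has diagonal entries $\pm1$. Over every field it therefore fits $A$, and its rank is at most 7. So a feasible $w$ gives weight at most 7 to $A$. It gives weight at most 1 to each edge of the pentagon, hence at most $5/2$ to the pentagon. The total is at most $9.5$.

*The bound on $\operatorname{minrk}_{\mathbb F}$.* Restrict a matrix fitting $G$ to $e_0,\dots,e_6$ and the pentagon. The result is block diagonal. One block is a nonsingular diagonal matrix of order 7, and the other fits $C_5$. By (1), the rank $r$ of the second block satisfies $r^2\ge\alpha(C_5^2)\ge5$, since $\{(i,2i):i\in\mathbb Z_5\}$ is independent. So the total rank is at least $7+3$.

*The bound on $\vartheta$.* The set $L$, together with a pentagon vertex not adjacent to $b_1$, induces $A_L$ plus an isolated vertex. So it suffices to show $\vartheta(A_L)\ge9$. This value is known from Haemers [5], and we check it directly.

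The linear form $\ell(x)=3x_0+x_1+\dots+x_6$ equals 1 on $L$. Hence $M=(\langle x,y\rangle+1)_{x,y\in L}$ is the Gram matrix of $L$ for the form $\langle x,y\rangle+\ell(x)\ell(y)$. This form is positive semidefinite on $\mathbb R^7$, because Cauchy–Schwarz gives

$$9x_0^2=(\ell(x)-x_1-\dots-x_6)^2\le7\left(\ell(x)^2+x_1^2+\dots+x_6^2\right).$$

Each row of $M$ has a 2 on the diagonal, zeros at the 10 neighbours, and ones at the other 16 vertices. Thus $\vartheta(A_L)\ge18/2=9$. ∎

## References

Numbering of results in [8] follows the arXiv version.

1. A. Acín, R. Duan, D. E. Roberson, A. B. Sainz and A. Winter, A new property of the Lovász number and duality relations between graph parameters, *Discrete Appl. Math.* 216 (2017), 489–501. arXiv:1505.01265.
2. S. Alipour, A. Gohari and M. Taziki, On the ratio of Shannon numbers of graphs, arXiv:2307.06155.
3. A. Blasiak, *A graph-theoretic approach to network coding*, PhD thesis, Cornell University, 2013.
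4. B. Bukh and C. Cox, On a fractional version of Haemers' bound, *IEEE Trans. Inform. Theory* 65 (2019), 3340–3348. arXiv:1802.00476.
5. W. Haemers, On some problems of Lovász concerning the Shannon capacity of a graph, *IEEE Trans. Inform. Theory* 25 (1979), 231–232.
6. R. S. Hales, Numerical invariants and the strong product of graphs, *J. Combin. Theory Ser. B* 15 (1973), 146–155.
7. I. Haviv, Topological bounds on the dimension of orthogonal representations of graphs, arXiv:1811.11488.
8. S. Hu, I. Tamo and O. Shayevitz, A bound on the Shannon capacity via a linear programming variation, *SIAM J. Discrete Math.* 32 (2018), 2229–2241. arXiv:1804.05529.
9. D. E. Knuth, The sandwich theorem, *Electron. J. Combin.* 1 (1994), A1.
10. L. Lovász, On the Shannon capacity of a graph, *IEEE Trans. Inform. Theory* 25 (1979), 1–7.
11. M. Rosenfeld, On a problem of C. E. Shannon in graph theory, *Proc. Amer. Math. Soc.* 18 (1967), 315–319.
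12. C. E. Shannon, The zero error capacity of a noisy channel, *IRE Trans. Inform. Theory* 2 (1956), 8–19.
13. G. Tims, *Haemers' minimum rank*, PhD thesis, Iowa State University, 2013.
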